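\documentclass[aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\hk}{\hat{\mathbf{k}}}
\newcommand{\tL}{\widetilde{L}}

\begin{document}

\title{A Controlled Glass Transition in Uniformly Frustrated Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self-generated glassiness in stripe forming systems has so far been derived from approximate closures of a replica field theory. We identify a weak coupling limit in which this theory can be solved for a single scalar field in any dimension $d\geq 3$. Every skeleton diagram beyond two loops is smaller by at least a factor $(k_0\xi)^{-1/2}$, where $k_0$ is the modulation wave number and $\xi$ the correlation length. The limit displays a random first order transition, with dynamic and Kauzmann points that follow in closed form. We then analyze the fluctuations around the saddle point, including anisotropic ones. In three dimensions the glass is locally stable for any sufficiently strong quartic repulsion of nonzero range, and we calculate its shear modulus. With a strictly local nonlinearity it can be stable only for $d=5$. We also show that the three-dimensional stripe glass obtained earlier from the self-consistent screening approximation has a nematic instability at all couplings.
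\end{abstract}

\maketitle

\section{Introduction}

The random first order transition theory traces the slow dynamics of glasses to an exponentially large number of metastable states \cite{KTW89}. These states appear at a dynamic temperature $T_A$, and their entropy vanishes at the Kauzmann temperature $T_K$. The replica method allows one to count them without any quenched disorder \cite{Mon95,MP99}. Solvable examples without disorder typically require infinitely many field components \cite{AR79,FH95,BCKM96} or infinitely many space dimensions \cite{PUZ20}.

Uniformly frustrated systems promise the same physics in a scalar field theory in three dimensions. Here, competing short and long range forces place the soft modes on a sphere of radius $k_0$ in momentum space \cite{Braz75}. Schmalian and Wolynes proposed that such systems form a self-generated stripe glass \cite{SW00,WSW01}. The theory is presented in detail by Dzero, Schmalian and Wolynes in Ref.~\cite{DSW10}, which is our starting point. Within the self-consistent screening approximation (SCSA), they find that glassiness sets in when the correlation length reaches $k_0\xi\simeq 11.8$, and that the entropy crisis follows at $k_0\xi\simeq 13.2$.

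Similar transitions were obtained from mode coupling theory \cite{GKTV02} and from a dynamical mean field theory with a local self energy \cite{WSKW04}. The work closest to ours is that of Zhang and Wang \cite{ZW06}, who included the cubic interaction in a replica theory of copolymer melts and expanded in the inverse chain length. The two-loop functional for a cubic interaction also appears in Refs.~\cite{KT89,DSW09}, and the observation that a thin shell of soft modes suppresses vertex corrections goes back to Brazovskii \cite{Braz75,KLM93}.

To our knowledge two questions remain open. The first is whether the omitted diagrams are small, at every order, at the point where the glass forms. The SCSA is justified by a large number of components, while the physical field has only one. The second is whether the glassy saddle point is stable once the correlation function may depend on the direction of the momentum. Simulations find that the model orders rather easily \cite{GR04}. In two dimensions the SCSA yields both a nematic phase \cite{BMS13} and a glass \cite{RSB13}, and the relation between the two transitions was left open in Ref.~\cite{RSB13}.

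In this paper we answer both questions. We first show that the glass of Ref.~\cite{DSW10} has a negative mode of nematic symmetry. We then construct a limit in which the replica free energy of the one-component model is controlled to all orders, and we solve it. Finally we derive a necessary and sufficient condition for the local stability of this solution and show how it can be met in three dimensions. As in Ref.~\cite{DSW10}, we use the replica continuation and study the supercooled state, excluding the nucleation of crystals. Our limit is exact in the same sense as the leading order of a $1/N$ expansion: each omitted diagram vanishes relative to those kept. We make no claim that the series converges.

\section{Uniformly frustrated systems: model and replica formalism}

We consider a real field in $d\geq3$ dimensions with Hamiltonian
\begin{eqnarray}
\mathcal{H}&=&\frac12\int_k\left[r_0+k^2+V(k)\right]|\varphi_{\mathbf k}|^2+\frac{u_3}{3}\int d^dx\,\varphi^3\notag\\
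&&+\frac{u_4}{4}\int d^dx\,d^dx'\,\varphi^2(\mathbf x)U(\mathbf x-\mathbf x')\varphi^2(\mathbf x'),
\label{H}
\end{eqnarray}
where $\int_k=\int d^dk/(2\pi)^d$, with a fixed cutoff $\Lambda>2k_0$. The frustrating repulsion $V(k)\propto k^{\tau-d}$, $0<\tau<d$, forces the uniform part of $\varphi$ to vanish. The function $U\geq0$ is isotropic and has unit integral, so its Fourier transform obeys $|U_{\mathbf q}|\leq1$. The model of Ref.~\cite{DSW10} corresponds to $U(\mathbf x)=\delta(\mathbf x)$.

The quadratic kernel has a single minimum at $k_0$. We set $k_0=1$ and write the kernel as $[r+\omega(k)]/A_0$, where $\omega\geq0$ and $\omega\simeq(k-1)^2$ near the minimum. Let $K_d$ be the area of the unit sphere divided by $(2\pi)^d$. We introduce $\kappa=1/\xi$ and rescale the field by $\varphi=(\pi K_dTA_0/\kappa)^{1/2}\psi$. The kernel and the couplings in $\mathcal H/T$ become
\begin{equation}
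G_0^{-1}=\frac{\pi K_d}{\kappa}(r+\omega),\quad
g_j=\frac{u_j}{T}\left(\frac{\pi K_dTA_0}{\kappa}\right)^{j/2}.
\end{equation}

Following Ref.~\cite{Mon95}, we couple $m$ copies of the system infinitesimally. Their partition function $Z(m)$ determines the configurational entropy through
\begin{equation}
F(m)=-\frac Tm\log Z(m),\qquad S_c=\frac{m^2}{T}\frac{\partial F(m)}{\partial m}.
\label{Sc}
\end{equation}
Above $T_K$ one takes $m\to1$. Below $T_K$, $m$ is fixed by $S_c=0$. Up to a term linear in $m$, the value of $-\log Z(m)$ per volume is the stationary value of \cite{CJT74}
\begin{equation}
\Gamma[\mathcal G]=\frac12\int_k\tr\left(G_0^{-1}\mathcal G-\log\mathcal G\right)+\Phi[\mathcal G].
\label{Gamma}
\end{equation}
Here $\mathcal G_{ab}(\mathbf k)$ is the replica correlation function of $\psi$. The functional $\Phi$ is the sum of all skeleton diagrams, i.e., of the vacuum diagrams that remain connected when up to two lines are cut.

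For $\kappa\ll1$ the self energy matters only within a distance of order $\kappa$ from the sphere $k=1$, where its radial variation can be neglected. We do keep its angular dependence, and write
\begin{equation}
\mathcal G(\mathbf k)=\frac{\kappa}{\pi K_d}\left[\omega(k)+\kappa^2n^{-2}(\hk)\right]^{-1}.
\label{G}
\end{equation}
The positive Hermitian matrix $n_{ab}(\hk)=n_{ba}(-\hk)$ is the spectral weight in the direction $\hk$, since $K_d\mathcal G\to n(\hk)\delta(k-1)$ as $\kappa\to0$. With $\int dx\log(1+c^2/x^2)=2\pi c$ and $\int dx/(x^2+c^2)=\pi/c$ we obtain, up to a constant per replica,
\begin{equation}
\Gamma=s_0\left\langle\tr\left(n^{-1}+tn\right)\right\rangle+\Phi,
\label{Gn}
\end{equation}
where $s_0=\pi K_d\kappa/2$, $t=r/\kappa^2$, and $\langle\cdots\rangle$ is the average over directions.

The isotropic solutions of interest have the form
\begin{equation}
n_{ab}=(1-z)\delta_{ab}+z.
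\label{RS}
\end{equation}
The condition $n_{aa}=1$ fixes $\kappa$. For $m=1$ it makes $\xi$ the correlation length of the liquid. The overlap $z$ is the variable of the same name in Ref.~\cite{DSW10}. The matrix (\ref{RS}) has the eigenvalues
\begin{equation}
\alpha=1-z,\qquad\beta=1+(m-1)z,
\end{equation}
with multiplicities $m-1$ and $1$.

\section{Orientational instability in the screening approximation}

We first revisit the calculation of Ref.~\cite{DSW10}, for $d=3$, $u_3=0$ and a local quartic term. Apart from a Hartree term, which depends only on $\langle n_{aa}\rangle$, the SCSA functional is
\begin{equation}
\Phi=\frac12\int_q\tr\log(1+g_4\Pi),\qquad\Pi_{ab}=\mathcal G_{ab}*\mathcal G_{ab},
\end{equation}
where $*$ denotes a convolution in momentum space. As in that work, we use the form of $\Pi$ for sharply peaked correlations. It vanishes for $q>2$, while for $x=q/2<1$
\begin{equation}
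g_4\Pi_{ab}(\mathbf q)=\frac vx\left\langle n_{ab}(\hk_1)n_{ab}(\hk_2)\right\rangle_{\mathbf q}.
\end{equation}
Here $v=\pi^2g_4/2$, and the average runs over the circle $\hk_1+\hk_2=\mathbf q$. We abbreviate
\begin{equation}
w=\frac{v}{v+x},\quad\overline{f}=\int_0^13x^2f\,dx,\quad b=\frac{8}{3\pi\kappa}.
\end{equation}
Eqs.~(\ref{Sc}), (\ref{Gn}) and (\ref{RS}) then give the configurational entropy density at $m=1$:
\begin{equation}
\frac{s_c}{s_0}=\frac{z^2}{1-z}+b\,\overline{wz^2+\log(1-wz^2)}.
\label{scSCSA}
\end{equation}
For $v\to\infty$ this has the form obtained in Ref.~\cite{DSW10}, where the coefficient is $b=2/(\pi\kappa)$. The numerical factor in $b$ drops out of the following argument.

A glass is a stationary point of Eq.~(\ref{scSCSA}) with $0<z<1$:
\begin{equation}
\frac{2-z}{(1-z)^2}=2bz^2\,\overline{w^2/(1-wz^2)}.
\end{equation}
Since $w\leq1$, this requires
\begin{equation}
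b\,\overline{w^2}\geq\frac{(2-z)(1+z)}{2z^2(1-z)}\geq\frac{27}{4}.
\label{need}
\end{equation}
In the last step we used $(2-z)(1+z)\geq2$ and $z^2(1-z)\leq4/27$.

We now distort the diagonal elements of all replicas to $1+\eta Y(\hk)$, where $Y$ is a spherical harmonic with $\ell=2$ and $\langle Y^2\rangle=1$. The off-diagonal elements enter $\Gamma$ only at order $m-1$, so the cost of this distortion is the same in the glass and in the liquid. On the circle we have $\hk_1\cdot\hat{\mathbf q}=x$ and $\hk_1\cdot\hk_2=2x^2-1$. Expanding to second order, with the Legendre polynomial $P_2$, we find $\delta\Gamma=s_0\Delta\eta^2$, where
\begin{equation}
\Delta=1+b\,\overline{wP_2(2x^2-1)-2w^2P_2(x)^2}.
\end{equation}
The term linear in $w$ can be integrated by parts. Indeed, $(xw)'=w^2$, and $xP_2(2x^2-1)$ is the derivative of $x^2(1-x^2)(1-2x^2)/2$. This yields
\begin{equation}
\Delta=1-b\,\overline{w^2\left(1-\tfrac92x^2+\tfrac{11}{2}x^4\right)}.
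\label{Delta}
\end{equation}
Because $w^2$ decreases with $x$, it is a positive superposition of step functions $\theta(\sigma-x)$ with $\sigma\leq1$. The mean of the polynomial over $0<x<\sigma$, with weight $x^2$, is
\begin{equation}
1-\tfrac{27}{10}\sigma^2+\tfrac{33}{14}\sigma^4\geq\tfrac{499}{2200}>\tfrac29 .
\end{equation}
Together with Eq.~(\ref{need}) we obtain
\begin{equation}
\Delta<1-\tfrac29\,b\,\overline{w^2}\leq-\tfrac12
\end{equation}
whenever the glassy solution exists, for every value of $u_4$.

The stiffness $\Delta$ is an inverse susceptibility and must be positive in a metastable state. The isotropic SCSA glass therefore lies beyond a nematic spinodal of the Pomeranchuk type \cite{Pom59}. At strong coupling Eq.~(\ref{Delta}) reads $\Delta=1-23b/35$. The onset of glassiness at $b\simeq7.49$ then corresponds to $\Delta\simeq-3.9$.

\section{The thin shell limit and the skeleton expansion}

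We now return to the full Hamiltonian (\ref{H}) and make no closure. For radial functions, bipolar coordinates give
\begin{equation}
(f*g)(q)=\frac{K_{d-1}}{2\pi q}\int k\,dk\,k'dk'\rho^{d-3}f(k)g(k').
\label{bipolar}
\end{equation}
The integral runs over triangles with base $q$ and sides $k,k'$, and $\rho$ is their height. At fixed $k$ and $k'$, the vector $\mathbf k$ is distributed uniformly over a $(d-2)$-sphere of radius $\rho$ around the axis $\mathbf q$. For $f=g=\delta(k-1)/K_d$ and $q=1$, the convolution equals $I_d=K_{d-1}(3/4)^{(d-3)/2}/(2\pi K_d^2)$.

We define the dimensionless couplings
\begin{equation}
\gamma=I_d\,g_3^2/s_0,\qquad\mu=g_4/(4s_0).
\end{equation}
In three dimensions, with $k_0$ restored,
\begin{equation}
\gamma=\tfrac12A_0^3u_3^2Tk_0\xi^4,\qquad\mu=\frac{A_0^2u_4Tk_0^2\xi^3}{4\pi}.
\end{equation}
The \emph{thin shell limit} is $\kappa\to0$ at fixed $\gamma$, $\mu$, $t$ and $U$. Thus $g_3\sim\kappa^{1/2}$ and $g_4\sim\kappa$. In terms of the bare couplings, $u_3^2T\sim\kappa^4$ and $u_4T\sim\kappa^3$.

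There are two skeleton diagrams with two loops. One is the Hartree-Fock diagram, with a single quartic vertex. The other is the sunset, with two cubic vertices. Both are of order $\kappa$, like the first term of Eq.~(\ref{Gn}).

We will show that all other diagrams are smaller. Let
\begin{equation}
L(k)=\frac{\kappa}{(k-1)^2+\kappa^2}\,\theta(\Lambda-k),
\end{equation}
and suppose that $|\mathcal G_{ab}(\mathbf k)|\leq CL(k)$, as is the case for Eq.~(\ref{G}). Throughout, $C$ denotes constants that are independent of $\kappa$ and of the diagram. Then every other skeleton diagram $D$ with $N_v$ vertices obeys
\begin{equation}
|\Phi_D|\leq C^{N_v}\kappa^{3/2}
\label{main}
\end{equation}
for each assignment of replica labels. For a replica symmetric $\mathcal G$, the sum over labels only multiplies such terms by polynomials in $m$. The power $\kappa^{3/2}$ therefore survives the continuation in $m$ and the derivative in Eq.~(\ref{Sc}).

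\subsection{Ordering of the vertices}

To derive Eq.~(\ref{main}) we replace each line by $L$ and each $U_{\mathbf q}$ by one. The integrand is then positive. The bubble $L*L$ is singular at small momenta, and we keep track of this singularity with
\begin{equation}
h(k)=\frac{1}{k+\kappa},\qquad\tL=hL.
\end{equation}
These functions satisfy
\begin{equation}
L\leq C\tL,\qquad\tL\leq C/\kappa,\qquad\int_k\tL\leq C,
\label{b1}
\end{equation}
\begin{equation}
\tL*\tL\leq Ch,\qquad\tL*\tL*\tL\leq C.
\label{b2}
\end{equation}
The relations (\ref{b1}) follow from the definitions, and they imply $\tL*\tL\leq C/\kappa$. Since $\int k\tL\,dk\leq\pi$, Eq.~(\ref{bipolar}) also gives $\tL*\tL\leq C/q$. Together these prove the first relation in Eq.~(\ref{b2}). For the second, note that the angular average of $1/|\mathbf q-\mathbf k|$ is at most $C/k$. Hence $\tL*h\leq C\int k^{d-3}L\,dk\leq C$.

A skeleton diagram with more than one vertex has no line that returns to its own vertex. Nor can it be disconnected by removing a vertex. In either case, since a vertex has at most four legs, the diagram could be disconnected by cutting at most two lines. We may therefore use the $st$-numbering theorem \cite{ET76}: in a connected graph without a cut vertex, any two adjacent vertices can be made the first and the last of an ordering in which every other vertex has both an earlier and a later neighbor.

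We direct each line toward its later end. Let a vertex have $i$ incoming and $o$ outgoing lines. At each vertex except the last, we take $o-1$ of the outgoing momenta as loop momenta. A cubic vertex with $o=2$ will be called a \emph{split}, and one with $o=1$ a \emph{merge}. We write the line entering a split as $L=\tL/h$ and assign the factor $1/h$ to that split. All other lines are bounded by $C\tL$. Each $\tL$ is assigned to the vertex from which it leaves.

Now we integrate vertex by vertex, from the last to the first. By Eqs.~(\ref{b1}) and (\ref{b2}), each step is bounded uniformly in the incoming momenta. A split, or any vertex with $o\geq3$, gives a factor $C$. A vertex with $o=1$, or a quartic vertex with $o=2$, gives $C/\kappa$. With its coupling constant included, a vertex contributes $C\kappa^{e}$. Since $\sum(o-i)=0$, we may replace $e$ by $e'=e-(o-i)/2$ in the sum over vertices. The values are
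\begin{equation}
\begin{array}{c|cccc|ccccc}
&\multicolumn{4}{c|}{\text{cubic}}&\multicolumn{5}{c}{\text{quartic}}\\
o&3&2&1&0&4&3&2&1&0\\ \hline
e&\frac12&\frac12&-\frac12&\frac12&1&1&0&0&1\\
e'&-1&0&0&2&-1&0&0&1&3
\end{array}
\end{equation}
Only the first vertex has $e'<0$. If the diagram contains a quartic vertex, we choose it to be the last one. Then $\sum e'\geq2$ and $|\Phi_D|\leq C^{N_v}\kappa^2$.

\subsection{Diagrams with cubic vertices only}

For a purely cubic diagram the counting so far gives $C^{N_v}\kappa$. We gain the missing factor $\kappa^{1/2}$ at the first merge. This gain is analogous to the one from overlapping loops near a Fermi surface \cite{FST96}.

Apart from the sunset, a cubic skeleton diagram has $N_v\geq4$ and contains $N_v/2-1\geq1$ merges. It has no double line, since the two vertices of such a line could be cut off along two lines. The two lines entering the first merge thus start at different vertices.

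We integrate all vertices after the first merge as before. The vertices preceding it form a tree, with $L$ on the internal lines and $\tL$ on the external ones. Within this tree, a path of $R\geq2$ vertices connects the two lines that enter the merge. The side branches of the path can be integrated from the outside. By Eq.~(\ref{b2}), two external lines attached to an internal line give at most $ChL=C\tL$, which again acts as an external line. We are left with
\begin{eqnarray}
J&=&\int_{k_0'}\cdots\int_{k_R'}\tL(k_0')h(k_0')\;\tL(\mathbf k_R'-\mathbf k_0')\notag\\
&&\times\prod_{j=1}^{R}\frac{\tL(k_j')\,\tL(\mathbf k_j'-\mathbf k_{j-1}')}{h(k_{j-1}')}.
\label{J}
\end{eqnarray}
Here the $\mathbf k_j'$ are the momenta along the path, and $\mathbf k_R'-\mathbf k_0'$ leaves the merge. Each factor of the product integrates over $\mathbf k_j'$ to at most $C$. The previous counting amounts to $J\leq C^R/\kappa$, and we now improve this to $J\leq C^R\kappa^{-1/2}$.

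Call a momentum \emph{off shell} if its modulus lies outside $[3/4,5/4]$. There, $\tL\leq C\kappa h$. If $\mathbf k_0'$ is off shell, its integral is at most $C\kappa\int_kh^2\leq C\kappa$, since $d\geq3$. Otherwise, consider the first $j$ for which $\mathbf k_j'$ or $\mathbf k_j'-\mathbf k_{j-1}'$ is off shell. Then $k_{j-1}'\geq3/4$, and Eq.~(\ref{bipolar}) bounds the integral of the $j$th factor by $C\kappa$. In each case this compensates $\tL(\mathbf k_R'-\mathbf k_0')\leq C/\kappa$. These regions contribute at most $C^R$ to $J$.

In the remaining region we fix all moduli $k_j'$ and $|\mathbf k_j'-\mathbf k_{j-1}'|$. Each $\mathbf k_j'$ then moves uniformly on a $(d-2)$-sphere around the axis $\mathbf k_{j-1}'$. Its radius $\rho_j$ is bounded away from zero, because a triangle with sides in $[3/4,5/4]$ cannot degenerate. Let $\vartheta$ be the angle between $\mathbf k_0'$ and $\mathbf k_{R-1}'$. On the last sphere
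\begin{equation}
|\mathbf k_R'-\mathbf k_0'|^2-1=c_1-c_2\cos\phi,
\end{equation}
with $c_2=2\rho_Rk_0'\sin\vartheta$. The angle $\phi\in[0,\pi]$ has a bounded density proportional to $\sin^{d-3}\phi$. We use $\tL(k)\leq C+C\kappa/[(k^2-1)^2+\kappa^2]$ and
\begin{equation}
\int_0^\pi\frac{\kappa\,d\phi}{(c_1-c_2\cos\phi)^2+\kappa^2}\leq\frac{\pi}{|(c_1+i\kappa)^2-c_2^2|^{1/2}}.
\end{equation}
Of the two factors $|c_1\pm c_2+i\kappa|$, one is at least $c_2$ and the other at least $\kappa$. The average of $\tL(\mathbf k_R'-\mathbf k_0')$ over the last sphere is therefore at most $C(\kappa\sin\vartheta)^{-1/2}$.

Since $R\geq2$, we can still average over the sphere of $\mathbf k_{R-1}'$. The condition $\sin\vartheta<\eta$ confines this vector to a distance $C\eta$ from one of the two points $\pm k_{R-1}'\hk_0'$. This is a fraction at most $C\eta$ of the sphere, so $(\sin\vartheta)^{-1/2}$ has a bounded average. We conclude that $J\leq C^R\kappa^{-1/2}$, which completes the derivation of Eq.~(\ref{main}).

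The same estimate controls fluctuations. Consider a variation with $|\delta\mathcal G_{ab}|\leq f(\hk)L(k)$. In the second variation of a diagram, two lines carry factors $f$ and $f'$. We use $ff'\leq(f^2+f'^2)/2$ and the rotation invariance of the bounding integral. The second variation is then at most $C^{N_v}\kappa^{3/2}\langle f^2\rangle$, uniformly in the angular momentum. Variations modulated on the scale $\xi$ obey the same bound, since a momentum shift of order $\kappa$ changes the Lorentzian by a bounded factor.

\section{Glass formation and entropy crisis}

In the thin shell limit only the two-loop diagrams remain. In real space,
\begin{eqnarray}
\Phi&=&\frac{g_4}{4}\sum_a\left[\mathcal G_{aa}(0)^2+2\int d^dx\,U(\mathbf x)\mathcal G_{aa}(\mathbf x)^2\right]\notag\\
&&-\frac{g_3^2}{3}\sum_{ab}\int d^dx\,\mathcal G_{ab}(\mathbf x)^3 .
\end{eqnarray}
By Eq.~(\ref{b2}), the corresponding self energy is at most $C\kappa h(k)$. It competes with $\omega/\kappa$ only for $|k-1|\lesssim\kappa$, and by Eq.~(\ref{bipolar}) it has a continuous limit at $k=1$. This confirms the form (\ref{G}). Inserting it, we obtain the limiting functional
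\begin{eqnarray}
\frac{\Gamma}{s_0}&=&\left\langle\tr\left(n^{-1}+tn\right)\right\rangle\notag\\
&&+\mu\sum_a\left\langle n_{aa}(\hk)\left(1+2U_{\hk-\hk'}\right)n_{aa}(\hk')\right\rangle\notag\\
&&-\frac\gamma3\sum_{ab}\left\langle n_{ab}(\hk_1)n_{ab}(\hk_2)n_{ab}(\hk_3)\right\rangle_\triangle .
\label{exact}
\end{eqnarray}
The second line is averaged over $\hk$ and $\hk'$. The third is averaged over equilateral triangles, $\hk_1+\hk_2+\hk_3=0$. Each omitted diagram adds $\mathcal O(\kappa^{1/2})$ to the right-hand side. Physically, mean field behavior emerges because the number of soft modes in a correlation volume, $s_0\xi^d\propto\kappa^{1-d}$, diverges.

On spherical harmonics of degree $\ell$, the kernel in the second line has the eigenvalues
\begin{equation}
f_\ell=\mu(\delta_{\ell0}+2U_\ell),\quad U_\ell=\int d^dx\,U(\mathbf x)j_\ell(x)^2,
\label{fl}
\end{equation}
with $j_\ell(x)=\Gamma(d/2)(2/x)^{d/2-1}J_{\ell+d/2-1}(x)$. The $f_\ell$ play the role of Landau parameters.

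For the isotropic solution (\ref{RS}), the free energy density is
\begin{equation}
\frac{f(m)}{Ts_0}=\frac1\alpha-\frac{z}{\alpha\beta}+t+f_0-\frac\gamma3\left[1+(m-1)z^3\right].
\end{equation}
Stationarity with respect to $z$ gives $z=0$ or
\begin{equation}
\gamma z=\frac{\alpha+\beta}{\alpha^2\beta^2}.
\label{gap}
\end{equation}
Since $\Gamma$ is stationary, the derivative in Eq.~(\ref{Sc}) may be taken at fixed $\kappa$ and $z$:
\begin{equation}
s_c=s_0m^2\left(\frac{z^2}{\alpha\beta^2}-\frac\gamma3z^3\right).
\label{scm}
\end{equation}
For $m=1$ these two equations become
\begin{equation}
\gamma=\frac{2-z}{z(1-z)^2},\qquad s_c=s_0\frac{z^2(1-2z)}{3(1-z)^2}.
\label{branch}
\end{equation}
The first expression is minimal at $z^2-3z+1=0$. Metastable states therefore appear discontinuously at
\begin{equation}
\gamma_A=\frac{11+5\sqrt5}{2}\simeq11.09,\qquad z_A=\frac{3-\sqrt5}{2},
\label{gA}
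\end{equation}
with entropy density $s_c=s_0/(3\gamma_A)$. Along the branch $z>z_A$, the entropy vanishes linearly at
\begin{equation}
\gamma_K=12,\qquad z_K=\tfrac12 .
\label{gK}
\end{equation}
These numbers do not depend on $d$, on the exponent $\tau$, or on the quartic interaction.

For $\gamma>\gamma_K$ we impose $s_c=0$. Eqs.~(\ref{gap}) and (\ref{scm}) then give $\beta=2\alpha$, so the ideal glass is described by
\begin{equation}
m=\frac{1-z}{z},\qquad\gamma z(1-z)^3=\frac34 .
\label{ideal}
\end{equation}

We model cooling by lowering $r$ at fixed $u_3^2T$ and $u_4T$. Then $\gamma\propto\xi^4$ and $\mu\propto\xi^3$, so that $\xi_K/\xi_A=(\gamma_K/\gamma_A)^{1/4}\simeq1.02$. At $m=1$, stationarity of Eq.~(\ref{exact}) with respect to $n_{aa}$ relates $\xi$ to $r$:
\begin{equation}
r=\kappa^2(1+\gamma-2f_0),\qquad\frac{dr}{d\kappa}=2\kappa(1+f_0-\gamma).
\label{eos}
\end{equation}

\section{Fluctuations and stability of the glass}

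We next expand around this solution. Let $P_\ell$ be the Gegenbauer polynomial of dimension $d$, normalized to $P_\ell(1)=1$. Since any two of the three vectors of an equilateral triangle have scalar product $-1/2$, the cubic term enters through
\begin{equation}
p_\ell=P_\ell(1/2).
\end{equation}
One has $|p_\ell|\leq1$ and $p_\ell\to0$ for large $\ell$. Moreover, $P_\ell(\cos\theta)=\sum_jc_j\cos j\theta$, where $j=\ell,\ell-2,\ldots\geq0$ and all $c_j$ are positive \cite{Szego}. Setting $\theta=2\pi/3$ and using $\sum_jc_j=1$ gives
\begin{equation}
1+2(-1)^\ell p_\ell=3\sum_{3|j}c_j>0\qquad(\ell\neq1),
\label{pos}
\end{equation}
while $p_1=1/2$.

\subsection{Fluctuation spectrum}

Consider a variation $\delta n_{ab}=X_{ab}(\hk)$, modulated in space with a wave vector $q\ll1$. We work in the eigenbasis of $n$, with eigenvalues $\nu_i$, and set $\zeta=\xi\,\hk\cdot\mathbf q$. From $\delta\mathcal G=-\mathcal G\,\delta\Sigma\,\mathcal G$ we find $X_{ij}=-\chi_{ij}\delta\Sigma_{ij}/(2s_0)$, where
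\begin{equation}
\chi_{ij}=\int\frac{dx/\pi}{[(x+\frac\zeta2)^2+\nu_i^{-2}][(x-\frac\zeta2)^2+\nu_j^{-2}]}.
\end{equation}
The logarithm in Eq.~(\ref{Gamma}) contributes $\sum_{ij}\langle|X_{ij}|^2/2\chi_{ij}\rangle$ to $\delta\Gamma/s_0$, with
\begin{equation}
\frac{1}{2\chi_{ij}}=\frac{\nu_i+\nu_j}{2\nu_i^2\nu_j^2}+\frac{\zeta^2}{2(\nu_i+\nu_j)}.
\label{kin}
\end{equation}
The interaction kernels vary on the scale $k_0$ and can be taken at $q=0$. A component with angular momentum $\ell$ adds
\begin{equation}
f_\ell\sum_aX_{aa}^2-\gamma p_\ell\sum_{ab}n_{ab}|X_{ab}|^2 .
\label{int}
\end{equation}
The matrix $X$ is real and symmetric for even $\ell$, and imaginary and antisymmetric for odd $\ell$. Below, $\zeta^2$ is understood as a non-negative operator. It mixes different $\ell$ of the same parity.

In the liquid, Eqs.~(\ref{kin}) and (\ref{int}) give the stiffness $\Delta_\ell+\zeta^2/4$, where
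\begin{equation}
\Delta_\ell=1+f_\ell-\gamma p_\ell,\qquad\ell\text{ even}.
\label{Dl}
\end{equation}
In the glass we abbreviate $A=\alpha^{-3}$ and $B=\gamma z$. By Eq.~(\ref{branch}), $B/A=(1-z)(2-z)<1$ for $z>z_A$. We decompose $X$ under replica permutations \cite{AT78}, using a vector $e_a$ with $\sum e_a=0$ and $\sum e_a^2=1$, and take $m\to1$. There are four types of modes.

\emph{Replicon modes}, of either parity, obey $X_{aa}=\sum_bX_{ab}=0$. Their stiffness is
\begin{equation}
A-Bp_\ell+\zeta^2/(4\alpha)>0 .
\label{replicon}
\end{equation}

\emph{Longitudinal modes} have $X_{aa}=x$ and $X_{a\neq b}=y$. The amplitude $y$ enters only at order $m-1$, as does its norm. The fluctuation matrix is therefore triangular. Its diagonal entries are the stiffness of the liquid and the replicon stiffness (\ref{replicon}).

\emph{Anomalous modes} have $X_{aa}=xe_a$ and $X_{a\neq b}=y(e_a+e_b)$. The block of $X$ within the eigenspace of $\alpha$ has squared norm $(1-2/m)(x-2y)^2$. Each of the two mixed blocks has squared norm $[x+(m-2)y]^2/m$. Furthermore, $\sum_{a\neq b}X_{ab}^2=2(m-2)y^2$. With Eq.~(\ref{gap}), the quadratic form at $m=1$ is
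\begin{eqnarray}
\mathcal Q&=&\left(B+\frac{\zeta^2}{1+\alpha}\right)(x-y)^2+(f_\ell-\gamma p_\ell)x^2\notag\\
&&-\left(A+\frac{\zeta^2}{4\alpha}\right)(x-2y)^2+2Bp_\ell y^2 .
\end{eqnarray}
The direction $y$ has negative norm. As usual in replica theory, stability then means that $\mathcal Q$ is strictly concave in $y$, and that its maximum over $y$ is positive for $x\neq0$. The coefficient of $y^2$ is at most $-4A+3B<0$, which proves the first property. For the second it suffices to insert $y=zx/2$:
\begin{equation}
\max_y\mathcal Q\geq\left[\Delta_\ell+\frac{\gamma z^3}{4}(1+2p_\ell)+\frac{\zeta^2}{4}\right]x^2 .
\end{equation}
By Eq.~(\ref{pos}), this exceeds the stiffness of the liquid.

\emph{Phase modes} have odd $\ell$ and $X_{ab}=iy(e_a-e_b)$. Only the mixed blocks are nonzero, and
\begin{equation}
\mathcal Q=\left[B(1-2p_\ell)+\frac{\zeta^2}{1+\alpha}\right]y^2 .
\label{phase}
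\end{equation}
By Eq.~(\ref{pos}), this is positive except at $\ell=1$, $q=0$. These zero modes are the relative translations of the replicas.

There is no further instability at fixed $q\neq0$. The squared Hilbert-Schmidt norm of the cubic ladder kernel is at most
\begin{equation}
C\int_k\int_{k'}\Omega(\mathbf k)\,\Omega(\mathbf k')\left[\kappa L(\mathbf k-\mathbf k')\right]^2,
\end{equation}
with $\Omega(\mathbf k)=L(k)L(\mathbf q-\mathbf k)$. As $\kappa\to0$, $\Omega$ has bounded weight and concentrates uniformly on the intersection of two unit spheres. The bracket is bounded by one and tends to zero unless $|\mathbf k-\mathbf k'|=1$, a set of pairs of zero limiting measure. The norm therefore vanishes. The norm of the quartic kernel is $\mathcal O(\kappa)$.

We conclude that, for $\gamma_A<\gamma\leq\gamma_K$, all modes of the glass other than the translations are strictly stable if and only if
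\begin{equation}
1+f_\ell>\gamma p_\ell\quad\text{for all even }\ell.
\label{crit}
\end{equation}
By continuity, stability then extends over a finite interval beyond $\gamma_K$. The replicon stays positive throughout the ideal glass, since Eq.~(\ref{ideal}) gives $B/A=3/4$.

\subsection{Role of the dimension and of the interaction range}

For a local quartic term, $f_\ell=0$ for all $\ell>0$. Stability in these channels is then decided by the numbers $p_\ell$ alone:
\begin{equation}
\begin{array}{c|ccc}
&p_2&p_4&p_6\\ \hline
d=3&-1/8&-37/128&331/1024\\
d=4&0&-1/5&1/7\\
d=5&1/16&-19/128&289/4096
\end{array}
\end{equation}
In $d=3$ the channel $\ell=6$, familiar from icosahedral bond order \cite{SNR83}, becomes unstable at $\gamma=1024/331\simeq3.09$. In $d=4$ it does so at $\gamma=7$. For $d\geq6$ we have $p_2=(d-4)/[4(d-1)]\geq1/10$, so the nematic channel is unstable for $\gamma>10$. All these values lie below $\gamma_A$.

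The case $d=5$ is different. Here $P_\ell$ is proportional to the derivative of the Legendre polynomial of degree $\ell+1$. The Legendre recursion then relates the values in five and three dimensions:
\begin{equation}
p_\ell^{(5)}=\frac{8}{3(2\ell+3)}\left(p_\ell^{(3)}-p_{\ell+2}^{(3)}\right).
\end{equation}
Bernstein's inequality for Legendre polynomials \cite{Szego}, $|P_\ell(\cos\theta)|<[2/(\pi\ell\sin\theta)]^{1/2}$, gives $|p_\ell^{(3)}|<0.86/\sqrt\ell$. Hence $|p_\ell^{(5)}|<0.081$ for $\ell\geq8$. Together with the table, this shows that $p_\ell^{(5)}<1/12$ for every even $\ell\geq2$. The remaining channel, $\ell=0$, requires $3\mu>\gamma-1$. Thus, in the thin shell limit, five is the only dimension $d\geq3$ in which the strictly local model of Ref.~\cite{DSW10} can have a stable isotropic glass.

Now let $U$ be an ordinary non-negative function instead of a delta function. Since $j_\ell$ has only isolated zeros, Eq.~(\ref{fl}) gives $U_\ell>0$ for all $\ell$. The criterion (\ref{crit}) holds at $\gamma_K$ if the value of $\mu$ at that point exceeds
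\begin{equation}
\mu_*=\max_{\ell\text{ even}}\frac{12p_\ell-1}{\delta_{\ell0}+2U_\ell}.
\label{mustar}
\end{equation}
This threshold is finite in every $d\geq3$, because the numerator is positive for only finitely many $\ell$. In $d=3$, Bernstein's inequality restricts these to $\ell\leq106$. The threshold is large if the range of $U$ is short, but it does not depend on $\kappa$.

Stability at $\gamma_K$ implies stability along the whole cooling path. At $\xi=\sigma\xi_K$ with $\sigma<1$ we have
\begin{equation}
\Delta_\ell=1+\sigma^3f_\ell(\xi_K)-12\sigma^4p_\ell\geq\sigma^4\Delta_\ell(\xi_K)>0 .
\end{equation}
By Eq.~(\ref{eos}), $\xi$ then grows monotonically as $r$ is lowered. For $\mu(\xi_K)>\mu_*$, the three-dimensional liquid therefore passes through the dynamic transition and reaches the entropy crisis without meeting a spinodal.

\subsection{Shear modulus}

The zero modes give the glass its rigidity \cite{YM10,SF11}. Displace replica $a$ by $e_a\mathbf u(\mathbf x)$. This multiplies $n_{ab}$ by $\exp[-i(e_a-e_b)\hk\cdot\mathbf u]$, so that $y=-z\hk\cdot\mathbf u$ in Eq.~(\ref{phase}). In terms of the strain tensor $u_{ij}$,
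\begin{equation}
\left\langle(\hat k_i\hat k_j\partial_iu_j)^2\right\rangle=\frac{2u_{ij}u_{ij}+(u_{ii})^2}{d(d+2)}.
\end{equation}
The elastic energy density is then $\mathcal M[u_{ij}u_{ij}+\frac12(u_{ii})^2]$. With $k_0$ restored, the shear modulus of a metastable state is
\begin{equation}
\mathcal M=\frac{\pi K_d\,Tk_0^{d+1}\xi}{d(d+2)}\,\frac{z^2}{2-z}.
\end{equation}
It jumps to a finite value at the dynamic transition. In three dimensions it reaches $\mathcal M=Tk_0^4\xi_K/(180\pi)$ at the Kauzmann point.

\section{Summary}

We have shown that a uniformly frustrated scalar field in three dimensions has a locally stable random first order transition that is controlled by the small parameter $1/(k_0\xi)$. The central step is the bound (\ref{main}), which covers every skeleton diagram beyond two loops. It leads to the free energy (\ref{exact}), to the transition points (\ref{gA}) and (\ref{gK}), and to the stability criterion (\ref{crit}). The cubic interaction generates the metastable states, while a quartic repulsion of nonzero range protects them against orientational order. The three-dimensional SCSA glass lacks this protection and is unstable at all couplings. Crystal nucleation and entropic droplets are nonperturbative effects and lie outside our analysis. Their competition determines how long the metastable states found here survive.

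\end{document}
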